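# Learning DFT without an error floor

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the exact Kohn-Sham potential of a disordered ring of interacting spinless fermions can be recovered from the densities in a finite window. An explicit functional of $2s+1$ densities reproduces the potential at the central site with an error $O((\ln s)^{-a})$, $a>0$, in probability. The bound is uniform in the system size. It holds at zero temperature, for every disorder strength and every interaction $0<U\le 2t$, and assumes no spectral gap. A second functional does the same for the Hartree exchange correlation potential. Both can be represented by neural networks whose weights do not depend on the system size.

## I. Introduction

The density matrix renormalization group solves strongly interacting chains accurately, but at a high cost. Density functional theory (DFT) is cheap, but its functional is unknown. On a lattice the two can be combined by reverse engineering the Kohn-Sham (KS) potential from an accurate density [1]. Schmitteckert [2] turned such data into a functional by training a neural network to map 71 neighboring densities to the KS potential at the central site. The error distribution had width 0.0347, against 0.13 for the interaction induced potential, so the network captured 73% of the effect. Trained on 98 sites, it did equally well on 250. It remained open whether the missing 27% is intrinsic to a window functional, and whether the up-scaling continues to arbitrary sizes.

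Later work has produced accurate window functionals for the same chain [3], for the Hubbard model [4] and for Ising chains [5]. The evidence there is numerical. Rigorous learning guarantees map Hamiltonians to observables in gapped phases [6], or recover Hamiltonians at positive temperature [7]. The uniqueness theorems of lattice DFT use the density on the whole lattice [8]. The nearsightedness principle [9] concerns the opposite map, from potentials to densities.

There is also a reason to expect failure. In insulators the exact KS potential depends on the density arbitrarily far away [10], and the repulsive disordered chain is expected to be an insulator [11].

In this work we show that the error can nevertheless be made arbitrarily small, for all system sizes at once. In the measure of Ref. [2], the captured fraction tends to 100% as the window grows. The densities in a window fix the potential near its center up to an offset. The offset is then fixed by rare stretches in which the disorder nearly vanishes and the KS system is locally metallic. To our knowledge this is the first convergence proof for a window functional of the ground state potential itself, including its offset. The result is asymptotic and gives no number for a window of 71 sites.

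Section II defines the model. Section III constructs the functional and bounds its error for a given density, and Section IV proves the up-scaling theorem. Appendix A treats the clean chain and Appendix B the Hartree exchange correlation potential.

## II. The model

We set $t=1$ and consider a ring of $M$ sites,

$$H=-\sum_x\big(c^\dagger_xc_{x+1}+\text{h.c.}\big)+U\sum_x\hat n_x\hat n_{x+1}+\sum_xv_x\hat n_x,$$

$$v_x=\sum_{|j|\le d}\cos^2\!\Big(\frac{\pi j}{2d+2}\Big)\frac{\epsilon_{x+j}}{\sqrt{d+1}} .$$

The $\epsilon_x$ are independent and uniform in $[-W/2,W/2]$, so $|v_x|\le B=W\sqrt{d+1}/2$. We assume $0<U\le2$, $W>0$, and half filling with $M/2$ odd. This covers the parameters of Ref. [2], namely $U=1$, $W=2$, $d=3$ and $M=98,\,250$. Positive constants $C,c$ depend only on $U,W,d$ and may change from line to line. We write $\nabla f_x=f_{x+1}-f_x$.

Since the particle number is odd, the Jordan-Wigner transformation gives periodic hard-core bosons $a_x$, or spins with $S^3_x=\hat n_x-\frac12$. Up to a constant, $H$ becomes

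$$\mathcal H=\sum_x\big(-\hat K_x+US^3_xS^3_{x+1}+v_xS^3_x\big),\qquad \hat K_x=a^\dagger_xa_{x+1}+\text{h.c.}$$

By the Perron-Frobenius theorem, the half-filled ground state $\psi$ is unique and has strictly positive amplitudes. Its densities $n_x=\langle\hat n_x\rangle$ therefore lie in $(0,1)$.

For non-interacting fermions on a ring or an open chain, let $h(u)=h_0+\operatorname{diag}u$, where $h_0$ has entries $-1$ between neighbors. A *density matrix* is a real symmetric matrix with $0\le\gamma\le1$. Its off-diagonal entries satisfy $|\gamma_{xy}|\le\min(\frac12,\sqrt{\gamma_{xx}})$. Define

$$e(u)=\min_\gamma\operatorname{tr}h(u)\gamma,\qquad D_u(\gamma)=\operatorname{tr}h(u)\gamma-e(u),\qquad T[n]=\min_{\operatorname{diag}\gamma=n}\operatorname{tr}h_0\gamma .$$

Thus $e(u)$ is the sum of the negative eigenvalues of $h(u)$, and $D_u\ge0$ is an excess energy. Convex duality [8, 12] gives $T[n]=\sup_u[e(u)-u\cdot n]$. The supremum is attained if all $n_x\in(0,1)$, because $e(u)-u\cdot n\le-\sum_x\min(n_x,1-n_x)|u_x|$.

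We call a maximizer $u$ a *KS potential* of $n$. Equivalently, $D_u(\gamma)=0$ for some $\gamma$ with diagonal $n$. In the notation of Ref. [2],

$$u_x=v^{\rm KS}_x-\varepsilon_F,\qquad u_x-v_x=v^{\rm HXC}_x-\varepsilon_F ,$$

where $\varepsilon_F$ lies between the highest occupied and the lowest empty KS level. This one constant for the whole ring is the usual gauge freedom. Our statements hold for every such $u$.

## III. A finite window as a generator of the potential

Regard the window $\Lambda=\{-s,\dots,s\}$ as an open chain. For $n\in[0,1]^\Lambda$ put

$$w=\operatorname*{argmax}_{g\in\mathbb R^\Lambda}\Big[e_\Lambda(g)-g\cdot n-\tfrac12s^{-6}|g|^2\Big],\qquad \Phi_s(n)=w_0 .\tag{1}$$

This is a regularized KS inversion [13], performed on the window alone. The objective is strongly concave, so $w$ is unique and is Lipschitz in $n$ with constant $s^6$.

An *anchor* is an interval $I$ with $\sum_{x\in I}|n_x-\frac12|\le\frac14$.

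**Theorem 1.** *Let $s\ge12$, $M>2s+1$ and $1\le R\le s/2-2$. Let $u$ be a KS potential of any $n\in(0,1)^M$ with $\rho\le n_x\le1-\rho$ for $|x|\le R$. Then*

$$\max_{|x|\le R}\big|(u_x-u_0)-(w_x-w_0)\big|\le C\rho^{-7/2}\sqrt{R/s}.\tag{2}$$

*If $[-R,R]$ also contains an anchor of $m\ge4$ sites, then*

$$|u_0-\Phi_s(n)|\le 26/\sqrt m+C\rho^{-7/2}\sqrt{R/s}.\tag{3}$$

Some hypothesis like the anchor is necessary. If the KS system is gapped, $u$ can be shifted within the gap without changing $n$.

*Proof.* Let $\gamma$ be a density matrix on the ring with diagonal $n$ and $D_u(\gamma)=0$. Let $\gamma^*$ minimize $T_\Lambda[n]$, and let $w^*$ be an exact KS potential of the open window. Then $D_{w^*}(\gamma^*)=0$.

*Step 1: changing one density.* Multiplying row and column $x$ of a density matrix by $\sqrt{n'/n_x}$ lowers $n_x$ to $n'$. The kinetic energy changes by at most $4(\sqrt{n_x}-\sqrt{n'})\le4|n_x-n'|^{1/2}$. The same operation on one minus the matrix raises $n_x$, with the same final bound. Emptying or filling the site shows that

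$$D_g(\Gamma)\le1,\quad\rho\le\Gamma_{xx}\le1-\rho\quad\Longrightarrow\quad|g_x|\le5/\rho.\tag{4}$$

By the minimax theorem, the maximum in Eq. (1) equals $\min_{n'}\big(T_\Lambda[n']+\frac12s^6|n-n'|^2\big)$. We have just seen that $T_\Lambda[n]\le T_\Lambda[n']+4\sum_x|n_x-n'_x|^{1/2}$. Since $4\sqrt z-\frac12s^6z^2\le4s^{-2}$, it follows that

$$D_w(\gamma^*)\le4(2s+1)s^{-2}\le12/s.\tag{5}$$

*Step 2: gluing.* We use the IMS localization formula [14]. Let $\theta_x=0$ for $|x|\le s/2$, let $\theta_x=\pi/2$ for $|x|\ge s$, and interpolate linearly. With the diagonal matrices $\chi=\cos\theta$ and $\eta=\sin\theta$, set

$$\tilde\gamma=\chi\gamma^*\chi+\eta\gamma\eta\ \text{ on the ring},\qquad\tilde\gamma^*=\chi\gamma\chi+\eta\gamma^*\eta\ \text{ on }\Lambda .$$

Both are density matrices with diagonal $n$. Only the kinetic energy has changed, so

$$D_u(\tilde\gamma)+D_{w^*}(\tilde\gamma^*)=2\sum_x(1-\cos\nabla\theta_x)(\gamma+\gamma^*)_{x,x+1}\le\pi^2/s.\tag{6}$$

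From now on $(g,\Gamma)$ denotes either $(u,\tilde\gamma)$ or $(w,\gamma^*)$. In both cases $D_g(\Gamma)\le12/s\le1$, and $\Gamma$ coincides with $\gamma^*$ on the block $|x|\le s/2$. If $\Pi$ projects on $[-R,R]$, Eq. (4) gives

$$\|\Pi h(g)\|,\ \|\Pi h(w^*)\|\le2+5/\rho\le6/\rho.$$

*Step 3: force balance.* Stationarity determines potential gradients [15], and we need a version that tolerates a small excess energy. Put $\delta=g-w^*$ and $y_x=\gamma^*_{x,x+1}\nabla\delta_x$. Let $A$ be real antisymmetric, with $A_{x,x+1}=\tau_x$ for $-R\le x<R$ and no other entries above the diagonal. Consider

$$f(\lambda)=\operatorname{tr}h(g)\,e^{\lambda A}\Gamma e^{-\lambda A}.$$

The entry $[\Gamma,h(g)]_{x,x+1}$ involves only the sites $x-1,\dots,x+2$. Since $\gamma^*$ commutes with $h(w^*)$, this entry equals $y_x$. Hence $f'(0)=-2\sum\tau_xy_x$. Moreover,

$$|f''|\le\big\|[[h(g),A],A]\big\|_1\le4\|\Pi h(g)\|\,\|A\|_2^2\le\frac{48}\rho\sum\tau_x^2 .$$

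Choose $\tau_x=\rho y_x/24$. Since $f(1)-f(0)\ge-12/s$, we obtain

$$\sum_{-R\le x<R}y_x^2\le\frac{288}{\rho s}.\tag{7}$$

*Step 4: no weak bonds.* Fix $-R\le x<R$ and write $h=h(w^*)$. Its eigenvalues $E_1<E_2<\dots$ are simple, because the chain is open. In its eigenbasis $\gamma^*$ is diagonal, with decreasing occupations $f_k$ of which at most one is fractional. Let $Z$ project on the sites $\le x$, and put

$$J=[h,Z]=|x\rangle\langle x+1|-|x+1\rangle\langle x|,\qquad \mu_j=\sum_{k<l}(f_k-f_l)(E_l-E_k)^jJ_{kl}^2 .$$

Using $J_{kl}=(E_k-E_l)Z_{kl}$, and $f_k-f_l=f_k(1-f_l)$ for $k<l$, we find

$$\begin{aligned}
\mu_{-1}&=\operatorname{tr}\gamma^*(ZhZ-hZ)=\gamma^*_{x,x+1},\\
\mu_0&=\operatorname{tr}\gamma^*J(1-\gamma^*)J^T=n_x(1-n_{x+1})+n_{x+1}(1-n_x)+2(\gamma^*_{x,x+1})^2\ge\rho,\\
\mu_1&=\operatorname{tr}\gamma^*(JhJ^T-hJJ^T)\le24/\rho .
\end{aligned}$$

The Cauchy-Schwarz inequality $\mu_0^2\le\mu_{-1}\mu_1$ gives $\gamma^*_{x,x+1}\ge\rho^3/24$. By Eq. (7), $\sum_{-R\le x<R}(\nabla\delta_x)^2\le C\rho^{-7}/s$ for both choices of $g$. Subtracting the two and summing along the chain proves Eq. (2).

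*Step 5: the anchor.* Let $\bar g$ be the mean of $g$ on the anchor $I$. Equation (4) gives $|g_x|\le20$ on $I$, so $|\sum_Ig_x(n_x-\frac12)|\le5$.

Delete the entries of $\Gamma$ between $I$ and its complement. This costs at most 2. Then replace the block on $I$ by the restriction of the uniform infinite Fermi sea of density $\frac12-z$. The new block has kinetic energy $-\frac2\pi(m-1)\cos\pi z$. The old block had at least

$$-\sum_{k=1}^m\Big(2\cos\frac{\pi k}{m+1}\Big)_+\ge-\frac2\pi(m+1).$$

The total energy cannot fall by more than 1. Therefore

$$-1\le7+\frac4\pi+\pi mz^2-mz\bar g .$$

Taking $z=\pm m^{-1/2}$ gives $|\bar g|\le13/\sqrt m$. So the mean of $u-w$ on $I$ is at most $26/\sqrt m$ in modulus. Together with Eq. (2), this proves Eq. (3). ∎

## IV. Up-scaling

We now return to the interacting ground state $\psi$ and its density $n$.

**Theorem 2.** *There are $a,C>0$, depending only on $U,W,d$, such that the following holds for all $s\ge2$ and all $M>2s+1$ with $M/2$ odd. With probability at least $1-Ce^{-\sqrt{\ln s}}$,*

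$$\big|v^{\rm KS}_0-\varepsilon_F-\Phi_s(n_{-s},\dots,n_s)\big|\le C(\ln s)^{-a},\qquad\big|\nabla v^{\rm KS}_0-\nabla w_0\big|\le Cs^{-1/3}.$$

*There is also a Lipschitz functional $\Psi_s$ of the same densities, independent of $M$, such that with probability at least $1-C(\ln s)^{-a}$,*

$$\big|v^{\rm HXC}_0-\varepsilon_F-\Psi_s(n_{-s},\dots,n_s)\big|\le C(\ln s)^{-a}.$$

By translation invariance, the failure probabilities also bound the expected fraction of sites at which the estimates fail. They thus control the error histogram used in Ref. [2].

We prove the statements about $v^{\rm KS}$ here and the last one in Appendix B. To apply Theorem 1 we must find an anchor and keep the density away from 0 and 1.

For an interval $I$, or for the whole ring, let $\mathcal H_I$ consist of the terms of $\mathcal H$ inside $I$. Let $E_I$ be its lowest eigenvalue over all particle numbers, and put $\Delta(I)=\langle\mathcal H_I\rangle-E_I\ge0$. For disjoint intervals $I_i\subset J$,

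$$\sum_i\big(\Delta(I_i)-6\big)\le\Delta(J).\tag{8}$$

To see this, replace the state on each $I_i$ by a ground state of $\mathcal H_{I_i}$. Each interval has at most two boundary bonds, and each bond term has norm at most $3/2$.

**Lemma 1.** *Every interval satisfies $\mathbb E\,(\Delta(I)-6)_+\le C|I|M^{-1/3}$.*

*Proof.* Cut the ring into about $M^{2/3}$ blocks of about $M^{1/3}$ sites. In each block choose a ground state of definite particle number, breaking ties uniformly and independently. The product state has some particle number $N'$, and its energy is at most $E_{\rm ring}+CM^{2/3}$.

The symmetry $v\to-v$, combined with a spin flip, shows that each block is half filled on average. Each block is correlated with at most $C$ others. Hence $\mathbb E|N'-M/2|\le CM^{2/3}$.

Let $\phi$ be a ground state of $\mathcal H$ with $N<M/2$ particles and energy $E(N)$. Then

$$\sum_x\|a_x^\dagger\phi\|^2>M/2,\qquad\sum_x\langle\phi|a_x[\mathcal H,a^\dagger_x]|\phi\rangle\le CM,$$

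so $E(N+1)\le E(N)+C$. Particles can be removed in the same way when $N>M/2$. Thus $\mathbb E\,\Delta(\text{ring})\le CM^{2/3}$.

Finally take $\lfloor M/|I|\rfloor$ disjoint translates of $I$, apply Eq. (8) to those with $\Delta>6$, and average. ∎

Call an interval of $\ell$ sites *flat* if $|v_x|\le1/\ell$ on it. This has probability at least $e^{-C\ell\ln\ell}$ for $\ell\ge2$. The next lemma is proved in Appendix A.

**Lemma 2.** *There is $\alpha>0$ such that every flat interval $I$ of even length $\ell$ with $\Delta(I)\le13$ satisfies $\sum_{x\in I}|n_x-\frac12|\le C\ell^{1-\alpha}$.*

Splitting $I$ into blocks of $\lfloor c\ell^\alpha\rfloor$ sites, with $c$ small, shows that one block is an anchor. In particular, for a sufficiently large fixed even length $\ell_0$, such an interval contains a site with $|n_y-\frac12|\le\frac14$.

**Lemma 3.** *If $|n_y-\frac12|\le\frac14$, then $n_{y-k}$ and $1-n_{y-k}$ are at least $\frac14(2+Ck)^{-2k}$.*

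*Proof.* Let $O=a^\dagger_xa_{x+1}$. The identity $\langle[\mathcal H,O]\rangle=0$ reads

$$n_{x+1}-n_x+\langle a^\dagger_{x-1}(1-2\hat n_x)a_{x+1}\rangle-\langle a^\dagger_x(1-2\hat n_{x+1})a_{x+2}\rangle=\langle(-\nabla v_x+U\hat n_{x-1}-U\hat n_{x+2})O\rangle .$$

Positivity of $\psi$ gives $\langle a^\dagger_{x-1}a_{x+1}\rangle\ge0$. Applying Cauchy-Schwarz to the other terms yields

$$n_{x+1}\le3n_x+\sqrt{n_xn_{x+2}}+(2B+U)\sqrt{n_xn_{x+1}} .$$

For $r_x=\sqrt{n_{x+1}/n_x}$ this says $r_x\le3/r_x+r_{x+1}+2B+U$. Hence $r_x\le r_{x+1}+C$, the case $r_x<1$ being trivial. Since $r_y\le2$, we get $r_{y-j}\le2+Cj$. Multiplying these bounds proves the claim for $n$. A spin flip proves it for $1-n$. ∎

*Proof of Theorem 2 for $v^{\rm KS}$.* By enlarging $C$ we may assume that $s$ is large. Put

$$L=\ln s,\qquad R=\lfloor e^{\sqrt L}\rfloor,\qquad k=\lceil L^{3/4}\rceil,\qquad\ell=2\lceil L^{1/3}\rceil .$$

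We use three events. The second and third are rare-region conditions of Lifshitz type, and their probabilities follow because potentials more than $2d$ sites apart are independent.

1. $\Delta([-2R,2R])\le7$. By Lemma 1 this fails with probability at most $CRs^{-1/3}$. When it holds, Eq. (8) gives $\Delta\le13$ on every subinterval.
2. $[0,R]$ contains a flat interval of length $\ell$. There are $\lfloor R/(\ell+2d)\rfloor$ independent trials, each with success probability $R^{-o(1)}$. So this fails with probability at most $e^{-\sqrt R}$.
3. For every $|x|\le R$, the interval $[x,x+k]$ contains a flat interval of length $\ell_0$. This fails with probability at most $CRe^{-ck}$.

The total failure probability is at most $Ce^{-\sqrt L}$. Suppose all three events hold. Lemma 2 provides an anchor of $m\ge cL^{\alpha/3}$ sites in $[0,R]$. Lemmas 2 and 3 show that Theorem 1 applies with $\rho=\frac14(2+Ck)^{-2k}=s^{-o(1)}$. Then $\rho^{-7/2}\sqrt{R/s}=s^{-1/2+o(1)}$, and Eqs. (2) and (3) give both bounds with $a=\alpha/6$. ∎

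Theorem 2 carries over to neural networks. Both functionals are continuous on $[0,1]^{2s+1}$, so tanh networks with one hidden layer approximate them uniformly to within $1/s$ [16]. Such networks obey the two logarithmic bounds, with one set of weights for all $M$.

Their accuracy can also be checked on small systems. Suppose a network and its target are both $L_0$-Lipschitz, and agree to within $\varepsilon$ on a finite set that is $\varepsilon/L_0$-dense in the cube. Then they agree to within $3\varepsilon$ everywhere. The target values require only chains of at most $2s+1$ sites.

## V. Summary

For the model of Ref. [2], window functionals of the density converge in probability to the exact KS and Hartree exchange correlation potentials, uniformly in the system size. There is no error floor, and up-scaling holds for arbitrarily long rings. Local differences of the KS potential converge as a power of the window radius. The offset converges because rare flat regions tie the potential to the Fermi level.

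The logarithmic rate comes from the rarity of those regions, and we do not claim that it is optimal. As in Ref. [2], the functionals are evaluated on the exact density. We have not analyzed self-consistent iterations or the convergence of gradient-based training.

## Appendix A: No density wave in a flat region

We prove Lemma 2, and may assume that $\ell$ is large. Momoi [18] showed that a finite uniform susceptibility excludes continuous symmetry breaking in one-dimensional ground states. We need a quantitative version, which we obtain from Gaussian domination [17] and complex rotations [19].

Close $I$ into a ring and let $\mathcal H_0$ be its Hamiltonian with $v=0$. Put $\mathcal H_\nu=\mathcal H_0-\nu\sum_xS^1_x$, with lowest eigenvalue $\mathcal E_\nu$. For $\nu>0$ its ground state $\Omega$ is unique, positive and translation invariant. Write $m_\nu=\langle\Omega|S^1_0|\Omega\rangle$.

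### 1. Reduction to a transverse field

Rotate all spins so that $(S^1,S^2,S^3)\to(S^1,S^3,-S^2)$. The off-diagonal part of a bond term becomes

$$-\tfrac{2+U}4(S^+S^++\text{h.c.})-\tfrac{2-U}4(S^+S^-+\text{h.c.}),$$

which has nonpositive entries for $U\le2$. A field $\pm\nu S^3_x$ acquires off-diagonal entries of modulus $\nu/2$, while $-\nu S^1_x$ has entries $-\nu/2$. Replacing amplitudes by their moduli therefore shows that

$$\mathcal H_0-\nu\sum_x\sigma_xS^3_x\ge\mathcal E_\nu\qquad\text{for all signs }\sigma_x .$$

Since $\|\mathcal H_I-\mathcal H_0\|\le2$ and $\Delta(I)\le13$, we have $\langle\mathcal H_0\rangle\le\mathcal E_0+17$ in the state $\psi$. Choose $\sigma_x=\operatorname{sgn}(n_x-\frac12)$, and use $\Omega$ as a trial state for $\mathcal H_0$. This gives

$$\nu\sum_{x\in I}|n_x-\tfrac12|\le17+\mathcal E_0-\mathcal E_\nu\le17+\nu\ell m_\nu.\tag{A1}$$

### 2. Gaussian domination

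For all real $f$,

$$\mathcal H_\nu+U\sum_xf_x(S^3_x+S^3_{x+1})+\frac U2\sum_xf_x^2\ge\mathcal E_\nu.\tag{A2}$$

We recall the argument of Ref. [17] to check that it allows the transverse field. Rotate every second spin by $\pi$ about axis 1, which leaves that field unchanged. Up to a constant, a bond term becomes

$$-2S^1_xS^1_{x+1}-2(iS^2_x)(iS^2_{x+1})+\tfrac U2(S^3_x-S^3_{x+1}\pm f_x)^2 .$$

Cut the ring through two opposite bonds. The operator takes the form $X\otimes1+1\otimes Y-\sum_iX_i\otimes Y_i$ with real matrices. On each cut bond the pairs $(X_i,Y_i)$ are $\sqrt2(S^1,S^1)$, $\sqrt2(iS^2,iS^2)$ and $\sqrt U(S^3\pm f,S^3)$.

Write a real ground state as a matrix $\Xi$ with singular values $\xi_j$. In its singular bases,

$$\langle X_i\otimes Y_i\rangle=\sum_{j,k}\xi_j\xi_k(X_i)_{jk}(Y_i)_{jk}\le\tfrac12\sum_{j,k}\xi_j\xi_k\big[(X_i)_{jk}^2+(Y_i)_{jk}^2\big].$$

Use $(\Xi\Xi^T)^{1/2}$ and $(\Xi^T\Xi)^{1/2}$ as trial states for the two rings obtained by reflecting either half. It follows that the ground energy is at least the mean of the two reflected ground energies. In both reflected rings $f$ drops out on the cut bonds.

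The ground energy attains its minimum over $f$, because $U>0$. Take a minimizer with the fewest nonzero entries. Reflecting through a bond with $f_x\ne0$ would produce a minimizer with fewer. Hence $f=0$ is a minimizer, which is Eq. (A2).

Optimizing the overall scale of $f$ shows that every normalized state $\phi$ satisfies

$$\Big|\Big\langle\sum_x(f_x+f_{x-1})S^3_x\Big\rangle_\phi\Big|^2\le\frac2U\,|f|^2\big(\langle\mathcal H_\nu\rangle_\phi-\mathcal E_\nu\big).\tag{A3}$$

### 3. A power law for the magnetization

For real $\theta$, let $\Theta=\sum_x\theta_xS^3_x$ and $\phi=e^\Theta\Omega/\|e^\Theta\Omega\|$. This is an eigenvector of $e^\Theta\mathcal H_\nu e^{-\Theta}$ with eigenvalue $\mathcal E_\nu$. Taking the Hermitian part of that operator gives

$$\langle\mathcal H_\nu\rangle_\phi-\mathcal E_\nu\le\sum_x(\cosh\nabla\theta_x-1)+\nu\sum_x(\cosh\theta_x-1).\tag{A4}$$

Set $\nu=\ell^{-1/2}$ and $q=\lfloor\frac13\ln(1/\nu)\rfloor$. For $1\le j\le q$ define

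$$f^j_x=\tfrac12(1-2^{-j}|x|)_+,\qquad\tau^j_x=f^j_x+f^j_{x-1}.$$

The support of $\tau^j$ has $2^{j+1}<\ell$ sites. Furthermore $0\le\tau^j_x\le1$, $\tau^j_0\ge\frac12$ and $|\nabla\tau^j_x|\le2^{-j}$. The Euclidean norms obey $|f^j|^2\le2^j$ and $|\nabla\tau^j|^2\le4\cdot2^{-j}$.

For $|\lambda|\le1$ we switch these profiles on one at a time, starting with the widest:

$$\theta=\lambda\big(\tau^q+\dots+\tau^{j+1}+r\tau^j\big),\qquad0\le r\le1 .$$

During stage $j$, the first sum in Eq. (A4) is at most $C\lambda^22^{-j}$. The second term is at most $e^{-3q}\,2^{q+1}\lambda^2q^2e^q\le C\lambda^22^{-q}$. Equation (A3) then gives

$$\frac{d}{dr}\ln\|e^\Theta\Omega\|=\lambda\Big\langle\sum_x\tau^j_xS^3_x\Big\rangle_\phi\le C_1\lambda^2,$$

with $C_1$ depending only on $U$. After all $q$ stages, $\|e^{\pm\Theta}\Omega\|\le e^{C_1\lambda^2q}$. For $\lambda>0$ we conclude that

$$m_\nu=\langle\Omega|a_0^\dagger|\Omega\rangle=e^{-\theta_0}\langle e^\Theta\Omega|a^\dagger_0|e^{-\Theta}\Omega\rangle\le e^{-\lambda q/2+2C_1\lambda^2q}.$$

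The choice $\lambda=\min(1,1/(8C_1))$ yields $m_\nu\le e^{-\lambda q/4}\le C\ell^{-\lambda/24}$. Inserting this in Eq. (A1) proves Lemma 2 with $\alpha=\lambda/24$. ∎

## Appendix B: The Hartree exchange correlation potential

Since $v^{\rm HXC}_0-\varepsilon_F=u_0-v_0$, it remains to recover $v_0$ from the densities. We again assume that $s$ is large.

### 1. The functional

Let $p=\lfloor s/2\rfloor$. For an interval $I$ of $p$ sites, let $E_I(g)$ be the lowest eigenvalue of $\mathcal H_I(g)$, the Hamiltonian $\mathcal H_I$ with $v$ replaced by $g$. Define

$$v^I=\operatorname*{argmax}_{|g_x|\le B}\Big[E_I(g)-\sum_{x\in I}g_x(n_x-\tfrac12)-\frac{|g|^2}{pB^2}\Big].$$

Call the bond $(x,x+1)$ *interior* to $I$ if $x-1,\,x+2\in I$. Let $F_x$ be the mean of $\nabla v^I_x$ over the $p-3$ intervals to which this bond is interior. With an integer $r\le s/2$ chosen below, put

$$\Psi_s=\Phi_s+\sum_{x=0}^{r-2}\Big(1-\frac{x+1}r\Big)F_x .$$

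This depends only on $n_{-s},\dots,n_s$, and it is Lipschitz by strong concavity.

The true potential $v$ is a competitor in the maximization. Hence $\langle\mathcal H_I(v^I)\rangle-E_I(v^I)\le\Delta(I)+1$.

Let $K_x=\langle\hat K_x\rangle$ and $\delta=v^I-v$. Apply the unitary $e^G$ to $\psi$, where $G=\sum_x\tau_x(a^\dagger_xa_{x+1}-\text{h.c.})$ and the sum runs over interior bonds. Since $\langle[\mathcal H_I(v),G]\rangle=\langle[\mathcal H,G]\rangle=0$, the first-order change of $\langle\mathcal H_I(v^I)\rangle$ is $-\sum\tau_xK_x\nabla\delta_x$. By locality the remainder is at most $C\sum\tau_x^2$. Optimizing over $\tau$ gives

$$\sum_{x\ \text{interior}}(K_x\nabla\delta_x)^2\le C(\Delta(I)+1).$$

Jensen's inequality, translation invariance and Lemma 1 now yield

$$\mathbb E\big[K_x^2(F_x-\nabla v_x)^2\big]\le C\big(p^{-1}+M^{-1/3}\big)\le Cs^{-1/3}.\tag{B1}$$

### 2. Lower bounds on the hopping

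Let $P_x=\langle\hat K_x^2\rangle$ be the probability that exactly one of the sites $x,x+1$ is occupied. We show that

$$K_x\ge cP_x^2,\qquad P_{x+1}\le C\sqrt{P_x}.\tag{B2}$$

Let $E$ be the energy of $\psi$. The operator $\mathcal H'=\mathcal H+\hat K_x-E$ is nonnegative in the half-filled sector, as one sees by replacing amplitudes by their moduli. Also $\mathcal H'\psi=\hat K_x\psi$. Cauchy-Schwarz gives

$$P_x^2=\langle\hat K_x\mathcal H'\rangle^2\le\langle\hat K_x\mathcal H'\hat K_x\rangle\langle\mathcal H'\rangle=\big(\langle\hat K_x[\mathcal H,\hat K_x]\rangle+\langle\hat K_x^3\rangle\big)K_x\le CK_x .$$

For the second bound let $O=(1-\hat n_x)a^\dagger_{x+1}a_{x+2}$, so that $\hat K_x^2O=O$. Let $\mathcal H_{\rm loc}$ consist of the terms touching $x,x+1,x+2$. Then

$$|\langle\mathcal H_{\rm loc}O\rangle|=|\langle O\mathcal H_{\rm loc}\rangle|\le C\sqrt{P_x}.$$

The diagonal terms of $\mathcal H_{\rm loc}$ contribute at most $C\sqrt{P_x}$ on the left, because they commute with $\hat K_x^2$. The hopping terms all contribute with the same sign, because $\psi$ is positive. Hence $\langle\hat K_{x+1}O\rangle\le C\sqrt{P_x}$. This expectation is the probability of the configuration 001 on the three sites. A spin flip gives the same bound for 110, and the configurations 010 and 101 have total probability at most $P_x$. This proves Eq. (B2).

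Next consider a flat interval of 56 sites with $\Delta(I)\le13$. The product state polarized along axis 1 gives $E_I\le-55/2$. On the other hand, $K_x\le P_x$ and $\langle S^3_xS^3_{x+1}\rangle=\frac14-\frac12P_x$ give $\langle\mathcal H_I\rangle\ge-2\sum_xP_x-\frac12$. So some bond of $I$ has $P_x\ge\frac18$.

Iterating Eq. (B2), we get $K_x\ge e^{-C2^k}$ whenever $[x,x+k]$ contains such an interval.

### 3. The error

Take $k=\lfloor\ln\ln s\rfloor$, so that $e^{-C2^k}=s^{-o(1)}$. The probability that $[x,x+k]$ contains no flat interval of 56 sites is at most $C(\ln s)^{-c_0}$, for some $c_0\in(0,1)$. Set $r=\lceil(\ln s)^{c_0/2}\rceil$.

By a union bound, Lemma 1 and Eq. (8), we have $K_x\ge s^{-o(1)}$ for all $0\le x<r$, except with probability $C(\ln s)^{-c_0/2}$. By Eq. (B1) and Markov's inequality, $\sum_{0\le x<r}K_x^2(F_x-\nabla v_x)^2\le s^{-1/4}$, except with probability $Crs^{-1/12}$. Outside these events,

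$$\sum_{0\le x<r}|F_x-\nabla v_x|\le s^{-1/8+o(1)}.$$

Finally,

$$v_0=\frac1r\sum_{x=0}^{r-1}v_x-\sum_{x=0}^{r-2}\Big(1-\frac{x+1}r\Big)\nabla v_x .$$

The first term has mean zero and variance at most $C/r$. Its modulus therefore exceeds $r^{-1/3}$ with probability at most $Cr^{-1/3}$. Combining these estimates with the bound on $u_0-\Phi_s$ proves the last statement of Theorem 2, after decreasing $a$ if necessary. ∎
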